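\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introlqc}{Theorem \ref{thm:lqc}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exmp}[thm]{Example}
\newcommand{\per}{\mathbf{P}}
\newcommand{\wt}{\mathbf{Wt}}

\begin{document}
\title{Coherence and Subcomplexes of Minimal Perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherence is the property that finitely generated subgroups have finite
presentations. McCammond and Wise established it for the fundamental
groups of weighted $2$-complexes satisfying one of several reduction
hypotheses. We give a short proof of their coherence theorem under each
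of these hypotheses. Two counts, made inside a covering space, replace
their theory of attachments. The second count also removes the
requirement that fans be spread-out, and it solves their problem about
minimal area disc diagrams.

As an application we prove their quasiconvexity theorem for a class of
fans which includes the perimeter-reducing $2$-cells. An example shows
that some restriction on the fans is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Coherence}
One calls a group \emph{coherent} when finite generation implies finite
presentability for its subgroups. Examples include $3$-manifold groups
\cite{Sc} and mapping tori of free group automorphisms \cite{FH}.
McCammond and Wise \cite{MW} added many small cancellation groups, and
one-relator groups with enough torsion, by means of their perimeter
method. All one-relator groups are now known to be coherent: see
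\cite{LW,Wi} for those with torsion and \cite{JL} for the general case.
Those proofs use other methods. Our subject is the perimeter criterion
itself, which allows any number of relators.

\subsection{Coherence Results}
The perimeter $\per(Y)$ of a subcomplex $Y$ is a weighted count of the
places where a $2$-cell outside $Y$ runs along an edge of $Y$. We prove
the following theorem, whose hypotheses are defined in the body of the
article. Numbered references to \cite{MW} are to its arXiv version.

\begin{intromain}[Coherence theorem]
Suppose that the weighted $2$-complex $X$ satisfies
\textup{(1)}~the perimeter reduction hypothesis,
\textup{(2)}~the path reduction hypothesis,
\textup{(3)}~the fan or $2$-cell reduction hypothesis, or
\textup{(4)}~the disc hypothesis. Let $\widehat X$ be a cover of $X$.

\textup{A)} A compact connected subcomplex of $\widehat X$ which is not
$\pi_1$-injective lies in a compact connected subcomplex of strictly
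smaller perimeter.

\textup{B)} Among the compact connected subcomplexes of $\widehat X$
containing a given compact subcomplex, there is one of least perimeter.
The group $\pi_1X$ is coherent.
\end{intromain}

Case~(1) is \cite[Theorem~3.7]{MW}. Its hypothesis is close to a
restatement of~A), and the few lines it takes are those of McCammond
and Wise. The substance of their criterion lies in cases~(2) and~(3)
\cite[Theorems~5.6, 7.6 and~10.8]{MW}, whose hypotheses can be checked
in examples. These are the proofs that we simplify. Case~(4) gives a
positive answer to \cite[Problem~7.10]{MW}, for which we know of no
earlier solution.

In \cite{MW}, cells are glued to $Y$ abstractly, and the new perimeter
is computed before the result is mapped to $\widehat X$. This calls for
maximal attaching paths, separate lemmas for complete and incomplete
attachments, and the removal of redundant $2$-cells. A third attachment
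lemma handles fans, provided that they are spread-out. The shortest
earlier account that we know is Brinkmann's \cite{Br}. It treats
case~(2), and it also uses maximal, complete and incomplete attachments,
followed by packing and folding.

We keep the idea, from \cite{MW}, of choosing $Y\subset\widehat X$ of
least perimeter, and then we never leave $\widehat X$. Case~(2) comes
down to one chain of inequalities whose two ends agree
(Lemma~\ref{lem:cell}). Cases~(3) and~(4) come down to a sum over the
level sets of a multiplicity function (Lemma~\ref{lem:levels}).

The nearest precedent for the first count is due to Mart\'inez-Pedroza
and Wise \cite[\S3]{MPW}. They enlarge subcomplexes equivariantly and
divide by the symmetries of a $2$-cell, using unit weights and a strict
small cancellation inequality. What we add is the case of equality,
which forces some new edge to occur only once. Such an edge is also used
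in \cite[Corollary~7.8]{MW}, where its existence comes from assuming
that attaching maps are simple. The second count is a discrete form of
the coarea formula \cite{FR}, a device also familiar from submodular
optimization \cite{Lo}.

\subsection{Local Quasiconvexity Results}
The second count also controls the distortion of subgroups.

\begin{introlqc}
If a compact weighted $2$-complex $X$ is straightened by tight fans,
then the finitely generated subgroups of $\pi_1X$ are quasi-isometrically
embedded. They are therefore quasiconvex when $\pi_1X$ is
word-hyperbolic.
\end{introlqc}

This conclusion is asserted in \cite[Theorem~12.2]{MW} for arbitrary
spread-out perimeter-reducing fans. Example~\ref{exmp:counter} shows
that it fails in that generality. A perimeter-reducing fan with one
$2$-cell is always tight, so the applications in
\cite[\S\S13--14]{MW} are unaffected.

\subsection{Some applications}
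The coherence results for one-relator and small cancellation groups in
\cite[\S\S8--9]{MW} are obtained by checking hypothesis~(2). We recall
one such check. Let $G=\langle a_1,\dots\mid W^n\rangle$, with $W$
cyclically reduced and $n\geq2$. By Newman's theorem \cite{Ne}, a
nonempty reduced word which is trivial in $G$ has a subword $Q$ such
that $QS^{-1}$ is a cyclic permutation of $W^{\pm n}$ and $|S|<|W|$.
Replacing $Q$ by $S$ shortens the word. With unit weights on the
$2$-cell $R$ we have $\per(S)\leq(|W|-1)\wt(R)$. Thus~(2) holds, and
$G$ is coherent, once $n\geq|W|-1$.

\subsection{Descriptions of the Sections}
Section~\ref{sec:perimeter} recalls the definition of perimeter, and
Section~\ref{sec:main} reduces the coherence theorem to a statement
about minimal subcomplexes. The two counts occupy
Sections~\ref{sec:path} and~\ref{sec:fan}, which are independent and
together complete the proof. They rely on no result of \cite{MW}.
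Section~\ref{sec:related} recovers the implications between the
hypotheses, and Section~\ref{sec:lqc} deals with quasiconvexity.

\section{Perimeter}\label{sec:perimeter}
This section collects the notions we need. All of them, and the
observations in Lemma~\ref{lem:basic}, come from \cite{MW}.

\begin{conv}
Complexes are combinatorial $2$-complexes whose $2$-cells are polygons
attached along immersed closed paths. Maps are combinatorial. The
complex $X$ and its covers are connected.
\end{conv}

\begin{defn}[Sides and weights]
A \emph{side} is a $2$-cell together with an edge of its polygon. It
lies \emph{at} the image of that edge. A map is a \emph{near-immersion}
if it is injective on the sides at each edge, and a
\emph{$1$-immersion} if it is locally injective on the $1$-skeleton.

A \emph{weighting} of $X$ gives each side a nonnegative integer. We
require the total weight $\per(e)$ of the sides at an edge $e$ to be
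finite, and the total weight $\wt(R)$ of the sides of a $2$-cell $R$ to
be positive. For a cell of a complex mapping to $X$, these symbols refer
to its image.
\end{defn}

\begin{defn}[Perimeter]
Let $Y\to X$ have compact domain, and let $y$ be an edge of $Y$. A side
of $X$ at the image of $y$ is \emph{present} at $y$ if it is the image
of a side of $Y$ at $y$, and otherwise it is \emph{missing} at $y$. The
\emph{perimeter} $\per(Y)$ is the sum, over all $y$, of the weights of
the sides missing at $y$. It is a nonnegative integer. For a path $S$
this gives $\per(S)=\sum\per(e)$, with one term for each edge traversal.
\end{defn}

\begin{lem}\label{lem:basic}
Let $Y\to X$ have compact domain.

\textup{(a)} If $Y\to X$ is a near-immersion, then
\begin{equation}\label{eq:formula}
\per(Y)=\sum_{\text{edges }e\text{ of }Y}\per(e)
\;-\sum_{\text{$2$-cells }R\text{ of }Y}\wt(R).
\end{equation}

\textup{(b)} If $g\colon Y\to\widehat X$ is a lift to a cover, then
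$\per(g(Y))\leq\per(Y)$. When equality holds, each side of positive
weight which is present at $g(y)$ in $g(Y)$ is present at $y$.
\end{lem}

\begin{proof}
In (a), the sides present at an edge correspond bijectively to the sides
of $Y$ there. Group these by $2$-cell. In (b), a side present at $y$ is
present at $g(y)$. So each edge of $g(Y)$ contributes no more than any
one of its preimages, and it contributes less if it has gained a side of
positive weight.
\end{proof}

\begin{defn}[Exponent and packet]
The \emph{exponent} of a $2$-cell $R$ of $X$ is the number $n$ of
rotations of its polygon which preserve its attaching map. Its
\emph{packet} $\widetilde R$ consists of $n$ polygons with a common
boundary, mapped to $R$ by these $n$ rotations. This map is a
near-immersion. So if $\partial R=QS^{-1}$, read from any vertex in
either direction, then
\begin{equation}\label{eq:packet}
\per(\widetilde R)-\per(Q)=\per(S)-n\wt(R).
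\end{equation}
A map $Y\to X$ is \emph{packed} if each $2$-cell of $Y$ extends to a
lift of the corresponding packet.
\end{defn}

\section{Coherence theorem}\label{sec:main}
Here we introduce minimal subcomplexes and dispose of the formal part of
the theorem.

\begin{defn}[Perimeter reduction hypothesis]\label{def:prh}
A $1$-immersion $Y\to X$ with compact connected domain is
\emph{reducible} if it factors as $Y\to Y^+\to X$, where $Y^+$ is
compact and connected, has the same $\pi_1$-image as $Y$, and has
$\per(Y^+)<\per(Y)$. The \emph{perimeter reduction hypothesis} says that
every irreducible $Y\to X$ is $\pi_1$-injective.
\end{defn}

\begin{defn}[Minimal subcomplex]
A compact connected subcomplex $Y$ of a cover $\widehat X$ is
\emph{minimal} if $\per(Y)\leq\per(Y')$ for every compact connected
subcomplex $Y'\supset Y$.
\end{defn}

The inequality then holds for disconnected $Y'$ too, since extra
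components have nonnegative perimeter. Also, a minimal subcomplex
contains every $2$-cell $R$ whose boundary it contains, since otherwise
adding $R$ would lower the perimeter by $\wt(R)$. In particular it is
packed.

\begin{thm}[Coherence theorem]\label{thm:main}
Suppose that the weighted $2$-complex $X$ satisfies
\textup{(1)}~the perimeter reduction hypothesis,
\textup{(2)}~the path reduction hypothesis,
\textup{(3)}~the fan or $2$-cell reduction hypothesis, or
\textup{(4)}~the disc hypothesis. Let $\widehat X$ be a cover of $X$.

\textup{A)} A compact connected subcomplex of $\widehat X$ which is not
$\pi_1$-injective lies in a compact connected subcomplex of strictly
smaller perimeter.

\textup{B)} Among the compact connected subcomplexes of $\widehat X$
containing a given compact subcomplex, there is one of least perimeter.
The group $\pi_1X$ is coherent.
\end{thm}

\begin{proof}
Statement A) says that minimal subcomplexes are $\pi_1$-injective. In
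cases (2), (3) and~(4) this is proved in Theorems~\ref{thm:path},
\ref{thm:fan} and~\ref{thm:disc}. In case~(1) it suffices to see that a
minimal $Y$ is irreducible. Any $Y^+$ as in Definition~\ref{def:prh}
would lift to $\widehat X$ compatibly with $Y$, and by
Lemma~\ref{lem:basic}(b) its image would contradict minimality.

The subcomplex in B) exists because perimeters are nonnegative integers,
and it is minimal. Given a finitely generated $H\leq\pi_1X$, take the
cover with $\pi_1\widehat X=H$, and choose a minimal $Y$ containing
based loops for the generators. Then $\pi_1Y\to H$ is onto, and it is
injective by A). As $Y$ is compact, $H$ is finitely presented.
\end{proof}

\section{Path coherence theorem}\label{sec:path}
This section contains the first count. By \eqref{eq:packet}, the
following definition agrees with \cite[Definition~7.3]{MW}.

\begin{defn}[Path reduction hypothesis]
The \emph{path reduction hypothesis} says that every null-homotopic
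closed path in $X$ can be made trivial by finitely many moves of two
kinds. One may delete a backtrack $ee^{-1}$. One may also replace a
subpath $Q$ by $S$, provided that $QS^{-1}=\partial R$ for a $2$-cell
$R$ of exponent $n$ with $\per(S)\leq n\wt(R)$.
\end{defn}

\begin{lem}[Adding a $2$-cell]\label{lem:cell}
Let $Y\subset\widehat X$ be minimal, and let $R$ be a $2$-cell of
$\widehat X$ whose image in $X$ has exponent $n$. Suppose that
$\partial R=QS^{-1}$, where $Q$ lies in $Y$ and $\per(S)\leq n\wt(R)$.
Then $Y\cup R$ lies in a minimal subcomplex $Y'$ such that
$\pi_1Y\to\pi_1Y'$ is injective.
\end{lem}

\begin{proof}
If $\partial R$ lies in $Y$ then so does $R$, and we take $Y'=Y$.
Otherwise write $\partial R=V^d$, where $V$ is a closed path in
$\widehat X$ and $d$ is as large as possible. The $n$ rotations of
$\partial R$ give $n/d$ distinct lifts of one attaching map of $X$, and
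hence $n/d$ distinct $2$-cells of $\widehat X$, none of them in $Y$.
Let $Y'$ be the union of $Y$ with these closed $2$-cells.

Each edge $e$ of $Y'$ outside $Y$ is traversed $k_e\geq1$ times by $V$.
It is traversed $dk_e$ times by $\partial R$, and all these traversals
belong to $S$. Summing over the new edges, we get
\[
\frac nd\,\wt(R)\;\leq\;\sum_e\per(e)\;\leq\;\sum_e k_e\per(e)
\;\leq\;\frac1d\,\per(S)\;\leq\;\frac nd\,\wt(R),
\]
where the first inequality is $\per(Y)\leq\per(Y')$, rewritten using
\eqref{eq:formula}. So equality holds throughout. The first equality
says that $\per(Y')=\per(Y)$, and thus $Y'$ is minimal. Since
$\wt(R)>0$, the second provides a new edge $e$ with $k_e=1$.

Let $Z$ be $Y'$ with the interiors of $e$ and of the new $2$-cells
removed. Sending $e$ to the complementary path in the cycle $V$ makes
$V$ null-homotopic, so it defines a retraction $Y'\to Z$. Since $Z$ is
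$Y$ with only vertices and edges added, $\pi_1Y$ is a free factor of
$\pi_1Z$. Hence $\pi_1Y$ injects into $\pi_1Y'$.
\end{proof}

\begin{thm}[Path coherence]\label{thm:path}
Under the path reduction hypothesis, minimal subcomplexes are
$\pi_1$-injective.
\end{thm}

\begin{proof}
Let $\gamma$ be a closed path in a minimal $Y$ which is null-homotopic
in $\widehat X$. Lift to $\widehat X$ the moves which make its
projection trivial, and apply Lemma~\ref{lem:cell} at each move across a
$2$-cell. This yields a subcomplex in which $\gamma$ is null-homotopic
and into whose fundamental group $\pi_1Y$ injects. So $\gamma$ is
null-homotopic in $Y$.
\end{proof}

\section{Fan coherence theorems}\label{sec:fan}
The second count compares a minimal subcomplex with a complex that may
overlap itself when mapped to $\widehat X$. Such overlaps are the
obstacle noted after \cite[Problem~7.10]{MW}.

\begin{lem}[Level sets]\label{lem:levels}
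If $Y\subset\widehat X$ is minimal, $F$ is compact, and
$f\colon F\to\widehat X$ is a near-immersion, then
$\per(f^{-1}(Y))\leq\per(F)$.
\end{lem}

\begin{proof}
For a cell $c$ of $\widehat X$, let $m(c)$ be the number of cells of $F$
mapping onto $c$. For $k\geq1$, let $Y_k$ be the union of $Y$ with the
closed edges and $2$-cells on which $m\geq k$. If $R$ has a side at $e$,
then the $m(R)$ preimages of that side lie at distinct edges of $F$, so
$m(e)\geq m(R)$. Thus an edge or $2$-cell $c$ outside $Y$ belongs to
exactly $m(c)$ of the subcomplexes $Y_k$. By \eqref{eq:formula},
\begin{align*}
\per(F)-\per(f^{-1}(Y))
&=\sum_{e\not\subset Y}m(e)\per(e)-\sum_{R\not\subset Y}m(R)\wt(R)\\
&=\sum_{k\geq1}\bigl(\per(Y_k)-\per(Y)\bigr)\;\geq\;0.\qedhere
\end{align*}
\end{proof}

\begin{defn}[Reducing pair]
A \emph{reducing pair} $(F,Q)$ is a compact simply-connected complex $F$
with a near-immersion to $X$, together with a path $Q$ in $F$ which
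repeats no edge and has $\per(F)<\per(Q)$. The pair is \emph{missing}
along a lift $Q\to Y$ if no side of $F$ at an edge of $Q$ is present at
the corresponding edge of $Y$.
\end{defn}

\begin{cor}\label{cor:present}
Let $(F,Q)$ be a reducing pair, and let $Q\to Y$ be a lift to a minimal
subcomplex. Then some side of $F$ along $Q$ has positive weight and is
present at the corresponding edge of $Y$.
\end{cor}

\begin{proof}
The lift extends to $f\colon F\to\widehat X$, and $Q$ lies in
$f^{-1}(Y)$. If there were no such side, each edge $e$ of $Q$ would
contribute all of $\per(e)$ to the perimeter of $f^{-1}(Y)$. Then
$\per(f^{-1}(Y))\geq\per(Q)>\per(F)$, contrary to
Lemma~\ref{lem:levels}.
\end{proof}

\begin{defn}[Diagrams and fans]
A \emph{disc diagram} is a compact contractible planar complex $D$ with
a map to $X$. It has \emph{minimal area} if no diagram with the same
boundary path has fewer $2$-cells. We write $\widetilde D$ for $D$ with
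each $2$-cell replaced by its packet.

A \emph{fan} is a diagram $F$, homeomorphic to a disc, formed by a chain
of $2$-cells each glued to the next along an arc, such that
$\widetilde F\to X$ is a near-immersion. Its boundary is written as
$QS^{-1}$, where the \emph{outer path} $Q$ runs along the $2$-cells in
turn and $S$ is the \emph{inner path}. The fan is
\emph{perimeter-reducing} if $\per(\widetilde F)<\per(Q)$. It is
\emph{spread-out} if the sides of $\widetilde F$ along $Q$ have distinct
images in $X$.
\end{defn}

\begin{defn}[Fan reduction hypothesis]
The \emph{fan reduction hypothesis} says that whenever a packed
$1$-immersion $Y\to X$ with compact connected domain fails to be
$\pi_1$-injective, some reducing pair is missing along a lift $Q\to Y$.
\end{defn}

This asks less than \cite[Definition~10.7]{MW}, where the pair must be
$(\widetilde F,Q)$ for a spread-out fan $F$. The \emph{$2$-cell
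reduction hypothesis} \cite[Definition~5.5]{MW} asks for a reducing pair
$(\widetilde R,Q)$ and a lift $Q\to Y$ which does not extend to
$\widetilde R$. It too is a special case, because in a packed
$1$-immersion a single present side would provide the extension.

\begin{thm}[Fan coherence]\label{thm:fan}
Under the fan reduction hypothesis, minimal subcomplexes are
$\pi_1$-injective.
\end{thm}

\begin{proof}
A minimal subcomplex maps to $X$ by a packed $1$-immersion, and by
Corollary~\ref{cor:present} no reducing pair is missing from it.
\end{proof}

For the last case we use two standard facts \cite[\S\S V.1--2]{LS}. Each
null-homotopic closed path bounds a disc diagram. A minimal area diagram
has no \emph{cancellable pair}, that is, no two $2$-cells whose boundary
paths, read from a common oriented edge, have the same image in $X$.

It follows that $\widetilde D\to X$ is a near-immersion when $D$ has
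minimal area. Indeed, two sides at an edge with the same image would
come from the two different sides of $D$ there, and the corresponding
boundary paths would agree in $X$. If the two $2$-cells of $D$ are
distinct, they form a cancellable pair. If they coincide, planarity
makes the boundary of this $2$-cell traverse the edge in opposite
directions, so the two traversals are not related by a rotation
preserving the attaching map.

\begin{defn}[Disc hypothesis]
The \emph{disc hypothesis} says that
$\per(\widetilde D)<\per(\partial D)$ for every minimal area diagram $D$
which is homeomorphic to a disc.
\end{defn}

Since $\per(\widetilde D)\leq\per(D)$, this follows from the assumption
$\per(D)<\per(\partial D)$ of \cite[Problem~7.10]{MW}.

\begin{thm}[Disc coherence]\label{thm:disc}
Under the disc hypothesis, minimal subcomplexes are $\pi_1$-injective.
\end{thm}

\begin{proof}
Let $Y$ be minimal. Suppose that the boundary path of some diagram $D$
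lifts to a path in $Y$ which is not a null-homotopic loop. Choose $D$
with the fewest $2$-cells, and then with the fewest edges. It has
minimal area, and it is not a vertex or an edge. It has no cut vertex,
since splitting there would give a smaller example. So $D$ is
homeomorphic to a disc, and $(\widetilde D,\partial D)$ is a reducing
pair.

By Corollary~\ref{cor:present}, a side of $\widetilde D$ at some edge
$e$ of $\partial D$ is present in $Y$. Hence the boundary of the
$2$-cell $R$ of $D$ at $e$ lifts there to a null-homotopic loop in $Y$.
Deleting the interiors of $R$ and $e$ changes the lifted boundary path
by a homotopy in $Y$, and leaves a smaller diagram. This is a
contradiction.
\end{proof}

Theorem~\ref{thm:main} is now proved. The two remaining criteria
\cite[Theorems~10.9 and~10.11]{MW} are instances of case~(4). A
\emph{spur} is an edge with an endpoint of valence one. A diagram
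\emph{contains} a fan if the fan occurs in it with its outer path along
the boundary and its inner path internal.

\begin{cor}[Weak fan coherence]
Suppose that each nontrivial minimal area diagram contains a spur, or a
fan $F$ with $\per(\widetilde F)\leq\per(Q)$ and
$\per(\widetilde F)<\per(\partial F)$. Then the disc hypothesis holds.
\end{cor}

\begin{proof}
Dismantle a minimal area disc $D$ by removing spurs and such fans
$F_1,\dots,F_t$, with outer paths $Q_i$ and inner paths $S_i$. Each
stage is a minimal area diagram. An interior edge of $D$ is not on the
outer path of the first $F_i$ containing it, so \eqref{eq:formula} gives
\[
\per(\widetilde D)-\per(\partial D)\;\leq\;
\sum_i\bigl(\per(\widetilde F_i)-\per(Q_i)\bigr)\;\leq\;0.
\]
If $\per(S_t)=0$ then $\per(Q_t)=\per(\partial F_t)$, and the second
inequality is strict. Otherwise the first is strict, because each edge
of $S_t$ either lies on $\partial D$ or is counted twice in the sum.
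\end{proof}

\section{Related hypotheses}\label{sec:related}
McCammond and Wise reach coherence by showing that (2) and~(3)
imply~(1). Our proof bypasses these implications, but the same two
counts recover them.

\begin{prop}
Each of the hypotheses \textup{(2)}, \textup{(3)} and \textup{(4)}
implies the perimeter reduction hypothesis.
\end{prop}

\begin{proof}
Let $Y\to X$ be irreducible, and let $g\colon Y\to\widehat X$ be its
lift to the cover determined by its $\pi_1$-image. Every compact
connected subcomplex containing $g(Y)$ has perimeter at least $\per(Y)$.
So $g(Y)$ is minimal and equality holds in Lemma~\ref{lem:basic}(b).
Corollary~\ref{cor:present} therefore passes from $g(Y)$ to $Y$.

Moreover, if a path going once around a $2$-cell $R$ lifts to $Y$, then
the lift extends to $R$. This is because the corresponding $2$-cell of
$\widehat X$ lies in $g(Y)$, so one of its sides is present in $Y$, and
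lifts of paths through a $1$-immersion are unique. In particular $Y$ is
packed, and the proofs of Theorems~\ref{thm:fan} and~\ref{thm:disc}
apply to $Y$ as written.

Under~(2), consider a move across $R$ whose path $Q$ lifts to $Y$.
Prolong the lift along $\partial R$ as far as possible in both
directions. If it goes all the way around, then $R$ lifts. Otherwise
attach the rest of $\partial R$ to $Y$ as a new arc, folding its initial
and terminal segments together if this is needed to keep a
$1$-immersion. Now $\partial R$ lifts to a closed path $V^d$ with $d$
maximal, and we attach the $n/d$ corresponding $2$-cells. The result
$Y'$ contains $Y$ and has the same $\pi_1$-image. The proof of
Lemma~\ref{lem:cell} shows that $Y'$ is irreducible and that $\pi_1Y$
injects into $\pi_1Y'$. We conclude as in Theorem~\ref{thm:path}.
\end{proof}

\section{Fan quasiconvexity theorem}\label{sec:lqc}
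In this last section we push paths across whole fans.
Corollary~\ref{cor:present} places only one $2$-cell of a fan in a
minimal subcomplex, so a further condition is required.

\begin{defn}[Tight fan]
A fan $F$ with outer path $Q$ is \emph{tight} if
$\per(\widetilde F)<\per(E)$ for every proper subcomplex $E$ of
$\widetilde F$ which contains $Q$.
\end{defn}

A perimeter-reducing fan with a single $2$-cell $R$ is tight. For if $E$
is a graph then $\per(E)\geq\per(Q)$, and otherwise $E$ contains
$\partial R$ and $\per(E)\geq\per(\widetilde R)+\wt(R)$.

\begin{defn}[Straightening]
A collection of fans \emph{straightens} $X$ if there are constants $K$
and $\epsilon$ with the following property. By deleting backtracks and
replacing outer paths of these fans by inner paths, any path in the
universal cover can be changed into one whose $K$-neighborhood contains
a path with the same endpoints and of length less than $K\ell+\epsilon$.
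Here $\ell$ is the distance between the endpoints in the $1$-skeleton.
\end{defn}

The straightening hypothesis of \cite[Definition~12.1]{MW} says that $X$
is straightened by spread-out perimeter-reducing fans.

\begin{thm}\label{thm:lqc}
If a compact weighted $2$-complex $X$ is straightened by tight fans,
then the finitely generated subgroups of $\pi_1X$ are quasi-isometrically
embedded. They are therefore quasiconvex when $\pi_1X$ is
word-hyperbolic.
\end{thm}

\begin{proof}
Let $H=\pi_1\widehat X$ be finitely generated, and choose a minimal $Y$
containing based loops for its generators. If a lift
$f\colon\widetilde F\to\widehat X$ of a tight fan has its outer path in
$Y$, then Lemma~\ref{lem:levels} forces $f^{-1}(Y)=\widetilde F$. So the
straightening moves never take a path out of $Y$.

Each $h\in H$ is therefore represented by a loop of length less than
$K\ell+\epsilon$ in the $K$-neighborhood of $Y^{(1)}$, where $\ell$ is
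the distance by which $h$ moves the basepoint of the universal cover.
This neighborhood lies in a finite connected graph. The edges outside a
spanning tree give a finite generating set of $H$, in which $h$ has
length less than $K\ell+\epsilon$. This proves the first assertion. In a
word-hyperbolic group, quasi-isometrically embedded subgroups are
quasiconvex \cite[III.$\Gamma$.3.6]{BH}.
\end{proof}

\begin{exmp}[Tightness cannot be omitted]\label{exmp:counter}
Rips \cite{Ri} provides a torsion-free word-hyperbolic group $G$ with a
finitely generated subgroup which is not finitely presented. Such a
subgroup is not quasi-isometrically embedded
\cite[III.$\Gamma$.3.6--3.7]{BH}. We construct a compact weighted $X$
with $\pi_1X=G$ which satisfies the straightening hypothesis.

Choose a finite generating set whose Cayley graph is simplicial. For
large $k$, paths whose subpaths of length at most $k$ are geodesic are
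uniform quasigeodesics \cite[III.H.1.13]{BH}, and the labels of the
simple cycles of length at most $2k$ present $G$. None of these relators
is a proper power, since $G$ is torsion-free. Suppose that a reduced
word has a nongeodesic subword of length at most $k$. Take a shortest
one, say $aU$ with $a$ a letter, and a geodesic $S$ with the same
endpoints. They meet only at their endpoints, so $aUS^{-1}$ is a
relator. Thus free reductions and the shortening moves $aU\mapsto S$
turn every word into a uniform quasigeodesic.

Form $X$ from the presentation complex by adding, for each generator
$a$, an edge $a'$ and a bigon $B_a$ with boundary $a(a')^{-1}$. This
changes neither the fundamental group nor the distances between vertices
in the universal cover. Give the side at each $a'$ weight $M$, and all
other sides weight~$1$. Then $\per(a')=M$ and $\per(B_a)=\per(a)-1$. So
for large $M$ the bigon is a perimeter-reducing fan with either edge as
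its outer path.

For each move $aU\mapsto S$ across a relator $R$, glue $B_a$ to the
polygon $R$ along that occurrence of $a$. This gives a fan $F$ with
outer path $a'U$ and inner path $S$. By \eqref{eq:formula},
\[
\per(F)=\per(\partial R)+M-\wt(R)-(M+1),
\]
which does not depend on $M$, whereas $\per(a'U)\geq M$. So these
finitely many fans are perimeter-reducing for large $M$. All our fans
are spread-out, since all exponents are $1$ and no fan uses a $2$-cell
of $X$ twice. They straighten $X$: remove the primes using bigons, and
then carry out each shortening move as $aU\mapsto a'U\mapsto S$.

Hence \cite[Theorem~12.2]{MW} does not hold as stated. Its proof assumes
that a subcomplex admitting no fan reduction contains the whole of each
fan whose outer path it contains. Here the subcomplex may contain $B_a$
without containing $R$.
\end{exmp}

\end{document}
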